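# INTERSECTION THEORY ON NONCOMPLETE TORIC VARIETIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the integral operational Chow ring of an arbitrary toric variety. Its classes are represented by alternating forms attached to the flags of the fan, and the cup product is an exterior product. The description also applies to toric bundles over smooth bases and to quotients by diagonalizable groups. For a complete fan it yields the displacement rule of Fulton and Sturmfels. In general there are classes that extend to no toric completion, and a toric variety can have $A^2$ of positive rank while $H^4=0$.

## Introduction

Let $X$ be the toric variety of a fan $\Delta$ in a lattice $N$, and let $A^*(X)$ be its operational Chow ring [11, Ch. 17]. When $X$ is complete, Fulton and Sturmfels [13] identified $A^*(X)$ with the Minkowski weights on $\Delta$, and computed the product by displacing the fan along a generic vector. Their starting point is the duality $A^k(X)\cong \mathrm{Hom}(A_k(X),\mathbf Z)$, which is not available for noncomplete varieties. The purpose of this paper is to remove the completeness hypothesis.

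Write $N_\sigma$ for the sublattice spanned by $\sigma\cap N$. A *flag weight* of codimension $k$ assigns to every chain of cones $\sigma_0\subsetneq\cdots\subsetneq\sigma_k$ an integral alternating $k$-form $c(\sigma_0,\ldots,\sigma_k)$ on $N/N_{\sigma_0}$. Let $\delta$ be the usual coboundary, the alternating sum over omissions of one cone. We call $c$ *balanced* if
$$(\delta c)(\sigma_0,\ldots,\sigma_{k+1})(x_2,\ldots,x_{k+1})=0\qquad\text{for all chains and all } x_s\in N_{\sigma_s}.$$
We call $c$ *null* if there are $k$-forms $b(\sigma_0,\ldots,\sigma_{k-1})$ on $N/N_{\sigma_0}$ such that
$$(c-\delta b)(\sigma_0,\ldots,\sigma_k)(x_1,\ldots,x_k)=0\qquad\text{for all chains and all } x_s\in N_{\sigma_s}.$$

**Theorem.** *For every fan $\Delta$, the group $A^k(X)$ is canonically the group of balanced flag weights of codimension $k$, modulo those that are null. The product of $c\in A^p(X)$ and $c'\in A^q(X)$ is*
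$$(c\cup c')(\sigma_0,\ldots,\sigma_{p+q})=c(\sigma_0,\ldots,\sigma_p)\wedge c'(\sigma_p,\ldots,\sigma_{p+q}).$$
*The action of $c\in A^k(X)$ on an orbit closure is*
$$c\cap[V(\gamma)]=\sum c(\sigma_0,\ldots,\sigma_k)(n_1,\ldots,n_k)\cdot[V(\sigma_k)].$$
*The sum is over the chains starting at $\sigma_0=\gamma$ in which each cone is a facet of the next, and $n_i\in\sigma_i\cap N$ generates $N_{\sigma_i}/N_{\sigma_{i-1}}$.*

These formulas involve no resolution, completion or generic choice. They show that $A^*(X)$ depends only on the poset of intersections of maximal cones and on the sublattices these span (Corollary 3.6). In Section 4 we deduce the theorem of [13], for all fans with convex support of full dimension. The displacement vector enters there only as a way of choosing a flag weight in a given class.

The theorem of [13] has been extended to toric bundles over a smooth base by Carocci, Monin and Nabijou [6], and to toric stacks by Suzuki [18]. There are K-theoretic analogues by Shah [17] and Wang [20]. These product rules all assume a complete fan. For arbitrary fans, Payne [16] identified the $T$-equivariant Chow ring with the piecewise polynomials. For singular noncomplete varieties, Edidin and Richey [10] showed that $A^*(X)=\mathbf Z$ in the affine case. Beyond this, we know only of Kimura's recursion [15], which computes individual examples from a chosen resolution. We prove the theorem for bundles and for quotient stacks (Theorem 3.1, Corollary 3.7), so it describes the rings of [6] and [18] without completeness, and it contains these results of [16] and [10].

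A natural first guess for $A^k(X)$ is the $k$-th cohomology of the sheaf $\sigma\mapsto\wedge^k(\sigma^\perp\cap M)$ on $\Delta$, where $M$ is dual to $N$. Such groups appear in Danilov [8, §12], and a tropical version computes Chow rings of smooth fans in Amini and Piquerez [1]. Section 5 shows that the map from this group to $A^k(X)$ is neither injective nor surjective in general. It also shows that Minkowski weights on completions of $\Delta$ do not account for all classes.

Our induction through Kimura's exact sequence follows [16]. We use an integral version of the pure sheaves on fans of Barthel, Brasselet, Fieseler and Kaup [2] and of Bressler and Lunts [4]. The cellular argument in Lemma 3.2 comes from those papers, and the lifting argument in Lemma 3.3 from Braden and Lunts [3]. The new ingredient is a filtration on the complex of flags, reminiscent of the allowability conditions of intersection homology [14]. It gives a canonical resolution of the piecewise polynomials by pure sheaves.

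The ground field is algebraically closed, of any characteristic.

## 1. Chow cohomology and star subdivisions

In this section we isolate two properties that characterize Chow cohomology on toric varieties. Let $N$ have rank $n$, let $T$ be its torus, and put $S=\mathrm{Sym}\,M$.

To include orbit closures, we allow $\Delta$ to be a fan in any quotient lattice of $N$, and regard $X(\Delta)$ as a $T$-variety. Then $N_\sigma\subset N$ denotes the preimage of the lattice spanned by $\sigma$. We put $M(\sigma)=N_\sigma^\perp\subset M$ and $S_\sigma=S/M(\sigma)S$. Let $\mathcal T$ be the category of these varieties, with the equivariant morphisms that carry distinguished points of orbits to distinguished points. A morphism $X(\Delta')\to X(\Delta)$ induces on orbits an order-preserving map $f:\Delta'\to\Delta$ with $N_\mu\subset N_{f(\mu)}$.

Fix a smooth variety $B$ and a principal $T$-bundle $Q\to B$, and write $X_B=(Q\times X)/T$. The ring $A^*(B)=A_T^*(Q)$ is an algebra over $A_T^*(\mathrm{pt})=S$. Our sign convention is that $u\in M$ is the equivariant class of $\mathrm{div}(\chi^u)$. The theorem in the introduction is the case where $B$ is a point.

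Let $\rho$ be a rational ray through the relative interior of a nonzero cone $\tau\in\Delta$, and let $\tilde X\to X$ be the star subdivision at $\rho$. The cones of $\tilde X$ are the $\mu\in\Delta$ not containing $\tau$, and the sums $\mu+\rho$ where such a $\mu$ lies with $\tau$ in a cone of $\Delta$. The map is an isomorphism outside $Z=V(\tau)$, and the preimage of $Z$ is $\tilde Z=V(\rho)$. We call $(\tilde Z,\tilde X,Z,X)$ a *star square*. Every fan becomes smooth after finitely many star subdivisions [7, Theorem 11.1.9].

**Proposition 1.1.** *For every star square, $A^*(X_B)=A^*(\tilde X_B)\times_{A^*(\tilde Z_B)}A^*(Z_B)$.*

*Proof:* An envelope is a proper map such that every subvariety of the target is the birational image of a subvariety of the source. Kimura [15, §2 and Theorem 3.1] proved that pullback along an envelope is injective. He also proved that, for a birational envelope that is an isomorphism outside a closed set, a class descends if and only if its restriction over that closed set descends. Under a subdivision, every orbit is the isomorphic image of an orbit. Hence $\tilde X_B\to X_B$ and $\tilde Z_B\to Z_B$ are envelopes, and the assertion follows. ∎

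Let $PP(\Delta)$ be the ring of piecewise polynomials, that is, of families $(g_\sigma\in S_\sigma)$ compatible with restriction to faces.

**Proposition 1.2.** *For smooth $X$ in $\mathcal T$ there is a natural isomorphism $A^*(B)\otimes_S PP(\Delta)\cong A^*(X_B)$.*

*Proof:* Restriction to the orbits identifies $A_T^*(X)$ with $PP(\Delta)$ [5, §5.4], [16]; a subtorus acting trivially adds polynomial variables to both sides. The Künneth map $A_*(B)\otimes A_*(Y)\to A_*(B\times Y)$ is bijective for toric $Y$ [12, Theorem 2]. Applied to toric approximations of the Borel construction of $X$, this gives $A^*_{T\times T}(Q\times X)=A^*(B)\otimes PP(\Delta)$.

Passing to the diagonal subtorus replaces the Borel construction by a torus bundle over it. This divides the Chow ring by the Chern classes of that bundle, which are the elements $u\otimes1-1\otimes u$ for $u\in M$. ∎

**Proposition 1.3.** *Let $\Phi$ be a contravariant functor from $\mathcal T$ to graded $A^*(B)$-algebras that takes star squares to fibre products. Any natural isomorphism $\Phi(Y)\cong A^*(Y_B)$ on the smooth objects extends to a natural isomorphism on $\mathcal T$.*

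*Proof:* Let $\hat A(X)$ be the inverse limit of the rings $A^*(Y_B)$ over all morphisms $Y\to X$ in $\mathcal T$ with $Y$ smooth. There is a natural map $\Phi(X)\to\hat A(X)$. It suffices to prove it bijective, since this then applies also to the functor $X\mapsto A^*(X_B)$.

For a star square, the map $\hat A(X)\to\hat A(\tilde X)\times\hat A(Z)$ is injective. Indeed, a morphism $Y\to X$ either factors through $Z$, or lifts to $\tilde X$ after a smooth subdivision $Y'\to Y$. In the second case $A^*(Y_B)\to A^*(Y'_B)$ is injective.

Now use induction on $\dim X$, and then on the number of star subdivisions needed to resolve $X$. The smooth case is clear. Otherwise choose a star square such that the claim holds for $\tilde X$, $Z$ and $\tilde Z$. Then the composite
$$\Phi(X)\to\hat A(X)\to\hat A(\tilde X)\times_{\hat A(\tilde Z)}\hat A(Z)$$
is bijective. The second map is injective, so both are bijective. ∎

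## 2. Flag weights

Let $P$ be a finite poset with saturated sublattices $N_\sigma\subset N$ that increase with $\sigma\in P$, and put $M(\sigma)=N_\sigma^\perp$. Any subset of a fan is an example. A *flag* of length $q$ is a chain $F=(\sigma_0<\cdots<\sigma_q)$.

Let $C^{p,q}$ be the group of functions $c$ on flags of length $q$ with $c(F)\in\wedge^pM(\sigma_0)$. We extend $c$ by zero to chains with a repetition. Put $C=C(P)=\bigoplus C^{p,q}$. For a commutative graded $S$-algebra $R$, put $C_R=R\otimes C$. An element of $R^i\otimes C^{p,q}$ has *degree* $q-p$ and *codimension* $i+p$. We write $C_R^d$ for the part of degree $d$.

Let $\delta$ be the coboundary. Let $\iota$ be the $R$-linear Koszul differential, which acts on values by
$$\iota(u_1\wedge\cdots\wedge u_p)=\sum_i(-1)^{i-1}u_i\otimes u_1\wedge\cdots\wedge\widehat{u_i}\wedge\cdots\wedge u_p.$$
These operators commute and have square zero. For $c$ of type $(p,q)$ and $c'$ of type $(p',q')$, define
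$$Dc=(-1)^q(\delta c+\iota c),$$
$$(cc')(\sigma_0,\ldots,\sigma_{q+q'})=(-1)^{(q-p)q'}\,c(\sigma_0,\ldots,\sigma_q)\wedge c'(\sigma_q,\ldots,\sigma_{q+q'}).$$
The Leibniz rules for $\delta$ and $\iota$ make $C_R$ a differential graded algebra, an analogue of the Cartan model. The differential raises degree by one and preserves codimension. In degree zero the product has no sign. For $R=\mathbf Z=S/MS$ we have $\iota=0$.

The chain complex dual to $C$ is $\bigoplus_F\wedge(N/N_{\sigma_0})$. For $j\ge0$, let $W_j(F)$ be the ideal of $\wedge(N/N_{\sigma_0})$ generated by the products
$$x_{j+1}\wedge\cdots\wedge x_q,\qquad x_s\in N_{\sigma_s}.$$
It is the whole algebra if $q\le j$. Put $W_j=\bigoplus_FW_j(F)$, and $W_j=0$ for $j<0$. Let $K^j\subset C$ be the annihilator of $W_{j-1}$, and let $G^j=K^j/K^{j+1}$. We write $K^j_R$ and $G^j_R$ for their tensor products with $R$.

Choose a basis of $N/N_{\sigma_0}$ such that each $N_{\sigma_s}/N_{\sigma_0}$ is spanned by part of it. For a subset $I$ of the basis, define
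$$\mathrm{ht}(I)=\max_{0\le s\le q}\bigl(s-|I\cap N_{\sigma_s}|\bigr).\tag{2.1}$$
Then $W_j(F)$ is spanned by the exterior monomials of height at most $j$, and $K^j$ by the dual monomials of height at least $j$. In particular, all these subgroups are direct summands. Since $\mathrm{ht}(I)\ge q-|I|$, both $W_j$ and $G^j$ vanish in degrees greater than $j$.

**Lemma 2.1.** *We have $DK_R^j\subset K_R^j$, $\;K_R^j\cdot C_R\subset K_R^j$, and $C_R^d\cdot K_R^j\subset K_R^{j+d}$.*

*Proof:* Omitting a member of a flag can only enlarge the lattice in each remaining position, so $W_j$ is a subcomplex. Since $W_j(F)$ is an ideal, contraction with any vector preserves its annihilator. This proves the first inclusion.

For the others, multiply dual monomials $I$ and $I'$ in a basis adapted to $(\sigma_0,\ldots,\sigma_{q+q'})$. The set $I'$ is disjoint from $N_{\sigma_q}$. Taking $s\le q$ in (2.1) gives $\mathrm{ht}(I\cup I')\ge\mathrm{ht}(I)$. Taking $s\ge q$ gives $\mathrm{ht}(I\cup I')\ge q-|I|+\mathrm{ht}(I')$. ∎

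A *flag weight* is an element $c\in C_R^0$. It is *balanced* if $Dc\in K_R^2$, and *null* if $c\in K_R^1+DC_R^{-1}$. Let $FW_R(P)$ be the group of balanced weights modulo the null ones among them, graded by codimension. For $R=\mathbf Z$ these are the definitions in the introduction.

Put $E_R^j(P)=H^j(G_R^j)$. The connecting homomorphisms of the filtration make $E_R^\bullet(P)$ a complex.

**Proposition 2.2.** *The product on $C_R$ makes $FW_R(P)$ a graded $R$-algebra. Moreover,*
$$FW_R(P)=H^0(E_R^\bullet(P))\qquad\text{and}\qquad E_R^\bullet(P)=R\otimes_SE_S^\bullet(P).\tag{2.2}$$

*Proof:* By Lemma 2.1 and the Leibniz rule, a product of balanced weights is balanced. Let $c$ be balanced and let $b$ have degree $-1$. Then $b\cdot Dc$ and $Dc\cdot b$ lie in $K_R^1$, so $Db\cdot c$ and $c\cdot Db$ are null. Products of $c$ with weights in $K_R^1$ lie in $K_R^1$. Hence the product descends.

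The group $E_R^0$ consists of all weights modulo null weights. The class of $c$ maps to zero in $E_R^1$ exactly when $c-z$ is balanced for some weight $z\in K_R^1$. This gives the first equality. The second holds because $E_R^j$ is the top cohomology of $G_R^j$, and tensor product is right exact. ∎

An order-preserving map $f:P'\to P$ with $N_\mu\subset N_{f(\mu)}$ defines a map of filtered differential algebras by $(f^*c)(F)=c(f(F))$. Thus $FW_R$ is a functor on $\mathcal T$.

**Lemma 2.3.** *Let $r$ be an order-preserving retraction of $P$ onto a subset $P'$, with $\sigma\le r\sigma$ for all $\sigma$. Then restriction $C_R(P)\to C_R(P')$ is a homotopy equivalence, and it induces an isomorphism $FW_R(P)\cong FW_R(P')$.*

*Proof:* The prism operator
$$(\eta c)(\sigma_0,\ldots,\sigma_q)=\sum_{i=0}^q(-1)^{q+i}c(\sigma_0,\ldots,\sigma_i,r\sigma_i,\ldots,r\sigma_q)$$
satisfies $D\eta+\eta D=r^*-1$. In each chain on the right, the entry in position $s+1$ is at least $\sigma_s$. Therefore $\eta K_R^2\subset K_R^1$, and $r^*c-c$ is null whenever $c$ is balanced. ∎

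**Example 2.4.** Let $R=\mathbf Z$, and let $\Delta$ be a fan in $N$. A Cartier divisor with local equations $\chi^{u_\sigma}$ gives a balanced weight
$$c(\sigma_0,\sigma_1)=u_{\sigma_1}-u_{\sigma_0}.\tag{2.3}$$
Conversely, let $c$ be balanced of codimension one. Balancing on the flags $(0,\sigma_1,\sigma_2)$ shows that $u_\sigma=c(0,\sigma)$ defines a Cartier divisor, whose weight differs from $c$ by an element of $K^1$. The weight (2.3) is null exactly when the divisor is principal. So $FW^1_{\mathbf Z}(\Delta)=\mathrm{Pic}(X)$. ∎

## 3. The Chow cohomology ring

We now prove the main result.

**Theorem 3.1.** *Let $R=A^*(B)$. For every $X=X(\Delta)$ in $\mathcal T$ there is an isomorphism of graded $R$-algebras $A^*(X_B)\cong FW_R(\Delta)$, natural in $X$.*

We shall verify the hypotheses of Proposition 1.3, beginning with a vanishing statement. Call $P$ *convex in $N$* if one of the following holds:

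- $P$ has a greatest element $\mu$, and $N_\mu=N$;
- $P$ is a fan in a quotient of $N$ whose support is convex and of full dimension.

In the second case, a cone is *interior* if it is not contained in the boundary of the support. We write $\langle\mu\rangle$ for the set of faces of $\mu$.

**Lemma 3.2.** *If $P$ is convex in $N$, then $(G^j(P),\delta)$ has cohomology only in degree $j$, and this cohomology is free abelian.*

*Proof:* The dual complex $\bar W_j=W_j/W_{j-1}$ consists of finitely generated free groups and vanishes in degrees greater than $j$. It is therefore enough to show that it has no homology in degrees less than $j$.

Suppose first that $P$ has a greatest element $\mu$ with $N_\mu=N$. The part of $\bar W_j$ with $p=0$ lies entirely in degree $j$. For $p>0$ we have $\wedge^p(N/N_\mu)=0$, so
$$F\otimes w\longmapsto(-1)^{q+1}(F,\mu)\otimes w$$
is a contracting homotopy of the full chain complex; the right side is zero if $F$ ends with $\mu$. This operator changes the height $h$ of a monomial to $\max(h,q+1-p)$. It thus preserves $W_j$ in degrees less than $j$, and $W_j$ has no homology in those degrees. Applying this to both $W_j$ and $W_{j-1}$ proves the claim.

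Next let $\mu$ be a cone of codimension $m$, and split $N=N_\mu\oplus N'$. The complex $\bar W_j\langle\mu\rangle$ is the corresponding complex for the lattice $N_\mu$, tensored with $\wedge N'$. So it has no homology in degrees less than $j-m$.

Finally, let $P$ be a fan with convex support. Orient its cones and form the sequence
$$\cdots\to\bigoplus_{\mathrm{codim}\,\mu=1}\bar W_j\langle\mu\rangle\to\bigoplus_{\mathrm{codim}\,\mu=0}\bar W_j\langle\mu\rangle\to\bar W_j(P)\to0.\tag{3.1}$$
Here $\mu$ runs over the interior cones, and the maps are inclusions with incidence signs.

The sequence is exact. To see this, fix a flag with last cone $\kappa$. It occurs once for every interior $\mu\supset\kappa$. The resulting cellular complex computes the compactly supported cohomology of the interior of the support of the star of $\kappa$. That set is open, convex and nonempty, so its cohomology is $\mathbf Z$ in the top degree and zero otherwise.

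The term of codimension $m$ in (3.1) has homological position $m$ and no homology below degree $j-m$. Hence $\bar W_j(P)$ has none below degree $j$. ∎

Give $\Delta$ the topology whose open sets are the subfans. The stalk of a sheaf $\mathcal E$ at $\sigma$ is then $\mathcal E_\sigma=\mathcal E(\langle\sigma\rangle)$. A sheaf of $S$-modules is *pure* if it is flabby and each stalk $\mathcal E_\sigma$ is a projective $S_\sigma$-module.

**Lemma 3.3.** *A bounded exact complex of pure sheaves is contractible. In particular, it remains exact after applying $R\otimes_S\Gamma(\Delta,-)$.*

*Proof:* Write the complex as $0\to\mathcal E^0\to\mathcal E^1\to\cdots$. It splits on each stalk, so $\mathcal E^1_\sigma=\mathcal E^0_\sigma\oplus J_\sigma$ with $J_\sigma$ projective. We construct a retraction $\mathcal E^1\to\mathcal E^0$ one cone at a time.

Suppose it is defined on the boundary $\partial\sigma$. Lift the resulting $S_\sigma$-linear map $J_\sigma\to\mathcal E^0(\partial\sigma)$ through the surjection $\mathcal E^0_\sigma\to\mathcal E^0(\partial\sigma)$. Together with the identity of $\mathcal E^0_\sigma$, this extends the retraction to $\sigma$.

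The kernel of the retraction is again pure. We finish by induction on the length of the complex. ∎

**Lemma 3.4.** *Let $f:P\to\Delta$ be order-preserving, with $N_\mu\subset N_{f(\mu)}$. Suppose that each $P_\sigma=f^{-1}\langle\sigma\rangle$ is empty or convex in $N_\sigma$. Then $U\mapsto E_S^j(f^{-1}U)$ is a pure sheaf $\mathcal E_P^j$ on $\Delta$. The stalk of the complex $\mathcal E_P^\bullet$ at $\sigma$ has cohomology naturally isomorphic to $H^*(C_S(P_\sigma))$.*

*Proof:* Choose a splitting $M=M'\oplus M(\sigma)$, so that $M'$ is dual to $N_\sigma$. Let $G'$ be the complex $G^j(P_\sigma)$ formed in the lattice $N_\sigma$. As complexes of $S$-modules,
$$G_S^j(P_\sigma)=(\mathrm{Sym}\,M'\otimes G')\otimes(\mathrm{Sym}\,M(\sigma)\otimes\wedge M(\sigma)).$$
The second factor is the Koszul resolution of $\mathbf Z$.

Lift a basis of the free group $H^j(G')$ to $G'$. Since $j$ is the top degree, this defines a chain map $\mathrm{Sym}\,M'\otimes H^j(G')\to\mathrm{Sym}\,M'\otimes G'$. Filter by polynomial degree; the filtration is finite in each codimension. By Lemma 3.2 the map is a quasi-isomorphism on the graded pieces, so it is a quasi-isomorphism. Thus $G_S^j(P_\sigma)$ has cohomology only in degree $j$, and this cohomology is a free $S_\sigma$-module.

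Now $U\mapsto G_S^j(f^{-1}U)$ is a bounded complex of flabby sheaves, since each term is a sum of skyscraper sheaves indexed by flags. Its only cohomology sheaf is in degree $j$. By hypercohomology, the sections of that sheaf over $U$ are $E_S^j(f^{-1}U)$. These sections are a quotient of the top term of the complex over $U$, so the sheaf is flabby. Hence it is pure.

Lastly, the spectral sequence of the filtration $K_S^j$ on $C_S(P_\sigma)$ has a single nonzero row on its first page. That row is the stalk of $\mathcal E_P^\bullet$. ∎

**Proposition 3.5.** *Let $R$ be any commutative graded $S$-algebra.*

(a) *The functor $FW_R$ takes star squares to fibre products.*

(b) *There is a natural ring isomorphism $FW_S(\Delta)\cong PP(\Delta)$. If $\Delta$ is smooth, the induced map $R\otimes_SPP(\Delta)\to FW_R(\Delta)$ is an isomorphism.*

*Proof:* (a) Consider the maps from the fans of $X$, $\tilde X$, $Z$ and $\tilde Z$ to $\Delta$, and fix $\sigma\in\Delta$.

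If $\sigma$ does not contain $\tau$, the preimages of $\langle\sigma\rangle$ are $\langle\sigma\rangle$, $\langle\sigma\rangle$, $\emptyset$ and $\emptyset$. If $\sigma$ contains $\tau$, they are fans supported on $\sigma$, on $\sigma$, on the image of $\sigma$ modulo $\tau$, and on the image of $\sigma$ modulo $\rho$. All four are convex in $N_\sigma$. So Lemma 3.4 gives complexes of pure sheaves
$$\mathcal E_X^\bullet\longrightarrow\mathcal E_{\tilde X}^\bullet\oplus\mathcal E_Z^\bullet\longrightarrow\mathcal E_{\tilde Z}^\bullet,\tag{3.2}$$
where the second map is the difference of the pullbacks.

We claim that the total complex of (3.2) is exact. This is clear at a cone not containing $\tau$. At a cone $\sigma\supset\tau$, apply Lemma 2.3 to two retractions. On $\langle\sigma\rangle$, send $\mu$ to the smallest face containing $\mu$ and $\tau$. On the subdivision of $\sigma$, send $\mu$ to $\mu+\rho$. By Lemma 3.4, the maps $\mathcal E_X^\bullet\to\mathcal E_Z^\bullet$ and $\mathcal E_{\tilde X}^\bullet\to\mathcal E_{\tilde Z}^\bullet$ are then quasi-isomorphisms at $\sigma$. This proves the claim.

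By Lemma 3.3 and (2.2), the total complex of
$$E_R^\bullet(X)\to E_R^\bullet(\tilde X)\oplus E_R^\bullet(Z)\to E_R^\bullet(\tilde Z)$$
is exact. All these complexes start in degree zero. Taking $H^0$ gives the exact sequence
$$0\to FW_R(X)\to FW_R(\tilde X)\oplus FW_R(Z)\to FW_R(\tilde Z).$$

(b) A balanced weight $c\in C_S^0$ has values $c(\sigma)\in S$ on the flags of length zero. Since $K^2$ vanishes on flags of length one, we have
$$c(\sigma_1)-c(\sigma_0)=\iota\,c(\sigma_0,\sigma_1)\in M(\sigma_0)S.\tag{3.3}$$
So $c\mapsto(c(\sigma)\bmod M(\sigma))_\sigma$ is a natural ring homomorphism $FW_S(\Delta)\to PP(\Delta)$.

Apply Lemma 3.4 to the identity of $\Delta$. By Lemma 2.3, restriction from $\langle\sigma\rangle$ to $\{\sigma\}$ is a quasi-isomorphism. The complex $C_S(\{\sigma\})$ is the Koszul resolution of $S_\sigma$. Hence our homomorphism identifies the sheaf $U\mapsto FW_S(U)=\ker(\mathcal E^0(U)\to\mathcal E^1(U))$ with $PP$, and
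$$0\to PP\to\mathcal E^0\to\mathcal E^1\to\cdots$$
is exact.

If $\Delta$ is smooth, then on each nonempty subfan $PP$ is the Stanley–Reisner ring, with polynomial variables adjoined for the subtorus acting trivially. So $PP$ is flabby, and therefore pure. Lemma 3.3 and (2.2) give the last assertion. ∎

*Proof of Theorem 3.1:* Propositions 1.2 and 3.5(b) give a natural isomorphism on the smooth objects of $\mathcal T$. By Propositions 3.5(a) and 1.3, it extends to all of $\mathcal T$. ∎

Let $\Delta^\cap$ be the poset of intersections of nonempty sets of maximal cones of $\Delta$.

**Corollary 3.6.** *We have $A^*(X)\cong FW_{\mathbf Z}(\Delta^\cap)$. In particular, $A^k(X)=0$ if $X$ is covered by at most $k$ invariant affine open sets.*

*Proof:* Apply Lemma 2.3, sending each cone to the intersection of the maximal cones containing it. A flag of length $k$ in $\Delta^\cap$ requires at least $k+1$ maximal cones. ∎

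**Corollary 3.7.** *Let $\Gamma\to T$ be a homomorphism from a smooth diagonalizable group with character group $\hat\Gamma$. For every fan, $A_\Gamma^*(X)\cong FW_R(\Delta)$ with $R=\mathrm{Sym}\,\hat\Gamma$.*

*Proof:* Let $U$ be an open set in a representation of $\Gamma$, with free action and with complement of codimension greater than $k$. Since $X$ has an equivariant resolution, $A^i_\Gamma(X)=A^i((U\times X)/\Gamma)$ for $i\le k$ [9, Corollary 2]. The quotient is $X_B$ with $B=U/\Gamma$, and $A^*(B)$ agrees with $R$ in degrees at most $k$. Flag weights of codimension at most $k$ involve only these degrees. ∎

**Remark 3.8.** Theorem 3.1 also holds for any closed union of orbits $Y\subset X$, with $\Delta$ replaced by the cones whose orbits lie in $Y$.

Indeed, both sides take a decomposition $Y=Y_1\cup Y_2$ into closed invariant subsets to a fibre product over $Y_1\cap Y_2$. For Chow cohomology this is [15, Theorem 2.3]. For flag weights, repeat the proof of Proposition 3.5(a). Each nonempty $P_\sigma$ now has greatest element $\sigma$, so restrictions between nonempty ones are quasi-isomorphisms by Lemma 2.3. By induction, both rings consist of the compatible families of classes on the orbit closures in $Y$.

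## 4. Cap products and the displacement rule

From now on $B$ is a point and $\Delta$ is a fan in $N$. A flag is *saturated* if each cone is a facet of the next. For such a flag, choose $n_i\in\sigma_i\cap N$ generating $N_{\sigma_i}/N_{\sigma_{i-1}}$. The following result completes the proof of the theorem in the introduction.

**Theorem 4.1.** *If $c$ is a balanced flag weight of codimension $k$, then in $A_*(V(\gamma))$*
$$c\cap[V(\gamma)]=\sum_Fc(F)(n_1,\ldots,n_k)\cdot[V(\sigma_k)],\tag{4.1}$$
*where $F$ runs over the saturated flags of length $k$ with $\sigma_0=\gamma$.*

*Proof:* We first check that the right side vanishes on null weights. This is clear on $K^1$. For $c=\delta b$, consider the terms that omit $\sigma_i$.

- Those with $i=0$ vanish, because $n_1\in N_{\sigma_1}$.
- Those with $0<i<k$ cancel in pairs. There are exactly two choices of $\sigma_i$, and they give opposite values of $n_1\wedge\cdots\wedge n_k$.
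- Those with $i=k$ add up, apart from a sign, to divisors of characters $\chi^u$ on the varieties $V(\sigma_{k-1})$. Here $u=b(\sigma_0,\ldots,\sigma_{k-1})(n_1,\ldots,n_{k-1},\,\cdot\,)$.

Next we prove the formula for smooth objects of $\mathcal T$. Their Chow rings are generated by divisors, which by (3.3) correspond to the weights (2.3). For $k=1$, formula (4.1) is the usual intersection of a Cartier divisor with $V(\gamma)$. For a product of such weights $c_1,\ldots,c_k$, the form $c_i(\sigma_{i-1},\sigma_i)$ kills $n_1,\ldots,n_{i-1}$. Thus
$$(c_1\cdots c_k)(F)(n_1,\ldots,n_k)=\prod_ic_i(\sigma_{i-1},\sigma_i)(n_i),$$
and (4.1) follows by intersecting with one divisor at a time.

In general, pull $c$ back to a toric resolution of $V(\gamma)$, apply the smooth case to its fundamental class, and push forward. A saturated flag upstairs contributes only if its image is a saturated flag of the same length. Each saturated flag downstairs has exactly one such lift. Indeed, a subdivision of a cone has exactly one maximal cone adjoining a given maximal cone of a subdivided facet. The vectors $n_i$ can be chosen the same for both flags. ∎

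Suppose now that $|\Delta|$ is convex of dimension $n$. For interior $\gamma$, the variety $V(\gamma)$ is complete. An *interior Minkowski weight* of codimension $k$ is an integer function $m$ on the interior cones of codimension $k$ such that
$$\sum_{\sigma\supset\tau}m(\sigma)\,n_{\sigma,\tau}\in N_\tau$$
for every interior $\tau$ of codimension $k+1$. Here $n_{\sigma,\tau}\in\sigma\cap N$ generates $N_\sigma/N_\tau$. For $c\in A^k(X)$, the numbers $\bar c(\gamma)=\deg(c\cap[V(\gamma)])$ form such a weight, as one sees by evaluating $c$ on divisors of characters of $V(\tau)$.

Choose $v\in N_{\mathbf R}$ with $-v$ in the interior of $|\Delta|$, and lying in no proper subspace of the form $(N_\sigma+N_\tau)_{\mathbf R}$.

**Theorem 4.2.** *The map $c\mapsto\bar c$ is an isomorphism from $A^k(X)$ onto the interior Minkowski weights of codimension $k$. For every $\gamma\in\Delta$,*
$$c\cap[V(\gamma)]=\sum[N:N_\sigma+N_\tau]\cdot\bar c(\sigma)\cdot[V(\tau)].\tag{4.2}$$
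*The sum is over the cones $\sigma,\tau\supset\gamma$ such that $\sigma$ is interior of codimension $k$, $\dim\tau=\dim\gamma+k$, and $\sigma+v$ meets $\tau$. Consequently, for $c'\in A^l(X)$ and interior $\gamma$ of codimension $k+l$,*
$$\overline{c\cup c'}\,(\gamma)=\sum[N:N_\sigma+N_\tau]\cdot\bar c(\sigma)\cdot\overline{c'}(\tau).$$

For a complete fan all cones are interior, and this is the main theorem of [13].

*Proof:* Given an interior Minkowski weight $m$, we construct a flag weight. Coorient each interior cone $\sigma$ of codimension $k$ by a generator $\omega_\sigma$ of $\wedge^kM(\sigma)$. The condition on $m$ says that the locally finite chain
$$z=\sum m(\sigma)\,\omega_\sigma\otimes\sigma,$$
with coefficients in $\wedge^kM$, has its boundary in $\partial|\Delta|$. By the choice of $v$, the boundary of $z+\epsilon v$ is disjoint from $|\Delta|$ for $\epsilon>0$.

Choose a point $x_\sigma$ in the relative interior of each cone. A flag $F$ determines an oriented simplex $s_F=[x_{\sigma_0},\ldots,x_{\sigma_q}]$ in $|\Delta|$. A small perturbation of $v$ does not change the sum (4.2). We may therefore assume that, for small $\epsilon$, all these simplices are transverse to all cones translated by $\epsilon v$.

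For $F$ of length $k$, let $c(F)\in\wedge^kM$ be the intersection number of $s_F$ with $z+\epsilon v$. Then $\delta c=0$. For small $\epsilon$, only cones $\sigma$ that meet $s_F$ contribute, and these contain $\sigma_0$. So $c(F)\in\wedge^kM(\sigma_0)$, and $c$ is a balanced flag weight.

We compute the coefficient of $[V(\tau)]$ in (4.1). A cone $\sigma\supset\gamma$ contributes only if $\omega_\sigma(n_1,\ldots,n_k)\ne0$. In that case $\sigma\cap\tau=\gamma$, and
$$|\omega_\sigma(n_1,\ldots,n_k)|=[N:N_\sigma+N_\tau].$$
The sign of this determinant is also the sign of the intersection with $s_F$. So each intersection point contributes $m(\sigma)[N:N_\sigma+N_\tau]$.

These points lie near $x_\gamma$, and can be counted modulo the span of $\gamma$. There the simplices of the saturated flags from $\gamma$ to $\tau$ triangulate a neighbourhood of the apex of $\tau$. Hence there is one such point if $\sigma+v$ meets $\tau$, and none otherwise. This proves (4.2) for our $c$, with $m$ in place of $\bar c$.

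If $\gamma$ is interior of codimension $k$, that formula has a single term and gives $\bar c(\gamma)=m(\gamma)$. Thus $c\mapsto\bar c$ is surjective.

It remains to prove injectivity. Lemma 3.2 and (2.2) identify $A^k(X)$ with $H^k(C^{k,\bullet}(\Delta))$. The resolution (3.1) is equally valid for the full chain complex. Also, the constant cochains give a quasi-isomorphism $\wedge^kM(\mu)\to C^{k,\bullet}\langle\mu\rangle$, by Lemma 2.3. Since $\wedge^kM(\mu)=0$ in codimension less than $k$, we obtain
$$A^k(X)\cong\ker\Bigl(\bigoplus_{\mathrm{codim}\,\mu=k}\wedge^kM(\mu)\to\bigoplus_{\mathrm{codim}\,\mu=k+1}\wedge^kM(\mu)\Bigr),$$
with sums over interior cones. This kernel is the group of interior Minkowski weights. A surjection between isomorphic finitely generated abelian groups is bijective.

Every class therefore arises from our construction, which proves (4.2). The product formula follows by capping with $c'$ and taking degrees. ∎

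## 5. Two examples

A cocycle is a balanced weight, and a coboundary is null. So there is a homomorphism
$$H^{k,k}(\Delta)\to A^k(X),\qquad\text{where } H^{p,q}(\Delta)=H^q(C^{p,\bullet}(\Delta)).$$
We have just seen that it is bijective for complete fans. We close by showing that in general it is neither injective nor surjective, even after tensoring with $\mathbf Q$.

**Example 5.1.** *A toric fourfold with $A^2(X)=0$ and $H^{2,2}(\Delta)$ of positive rank.*

Let $U_\gamma$ be the quadric cone $xy=zw$, and let $X=(U_\gamma\times\mathbf A^1)\setminus\{0\}$. A small resolution of $U_\gamma$ is a vector bundle over $\mathbf P^1$. So $X$ has a toric resolution that is open in a vector bundle over $\mathbf P^1$, and therefore $A^2(X)=0$.

Cover $X$ by $U_\gamma\times\mathbf G_m$ and $(U_\gamma\setminus0)\times\mathbf A^1$. Let $\partial\gamma$ be the boundary fan of $\gamma$ in the lattice $N_\gamma$. By Lemma 2.3, the groups $H^{2,1}$ of these two open sets are $0$ and $H^{2,1}(\partial\gamma)$. For their intersection the group is $H^{2,1}(\partial\gamma)\oplus H^{1,1}(\partial\gamma)$. The Mayer–Vietoris sequence thus embeds $H^{1,1}(\partial\gamma)=\mathrm{Pic}(U_\gamma\setminus0)=\mathbf Z$ in $H^{2,2}(\Delta)$. ∎

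**Example 5.2.** *A toric fivefold with a class in $A^2(X)$, no nonzero multiple of which extends to any toric completion. Over $\mathbf C$, this variety has $H^4(X;\mathbf Z)=0$.*

Let $N$ have basis $a_1,a_2,a_3,w,e$, and put
$$\epsilon_i=\mathrm{cone}(a_i,a_i+w),\qquad\gamma_{ij}=\epsilon_i+\epsilon_j,\qquad\sigma=\epsilon_1+\epsilon_2+\epsilon_3,$$
$$\mu_{ij}=\gamma_{ij}+\mathbf R_{\ge0}(e+a_i+a_j+w).$$
Thus $\sigma$ is the cone over a triangular prism, and the $\gamma_{ij}$ are its three square facets. We have $\sigma\cap\mu_{ij}=\gamma_{ij}$ and $\mu_{ij}\cap\mu_{ik}=\epsilon_i$. So $\sigma$ and the three $\mu_{ij}$ are the maximal cones of a fan $\Delta$. We compute on $\Delta^\cap=\{0,\epsilon_i,\gamma_{ij},\mu_{ij},\sigma\}$, using Corollary 3.6.

Let $u,t\in M$ be the coordinates dual to $w,e$. Define a weight of codimension two by
$$c(0,\epsilon_1,\gamma_{12})=c(0,\epsilon_1,\mu_{12})=u\wedge t,$$
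with all other values zero. The only nonzero value of $\delta c$ is $-u\wedge t$, on the flag $(0,\epsilon_1,\gamma_{12},\sigma)$. Since $t$ vanishes on $N_\sigma$, the weight $c$ is balanced.

For any weight $c'$ of codimension two, put
$$\lambda(c')=\sum_{(i,j)=(1,2),(2,3),(3,1)}\bigl[c'(0,\epsilon_i,\mu_{ij})-c'(0,\epsilon_j,\mu_{ij})\bigr](w,e).$$
Because $w\in N_{\epsilon_i}$ and $e\in N_{\mu_{ij}}$, the functional $\lambda$ vanishes on $K^1$. It also vanishes on every $\delta b$: the terms $b(\epsilon_i,\mu_{ij})(w,e)$ are zero, and the others cancel. As $\lambda(c)=1$, the class of $c$ generates a direct summand $\mathbf Z$ of $A^2(X)$.

On the other hand, $\lambda$ vanishes on cocycles. The cocycle equations on the flags $(0,\epsilon_i,\gamma_{ij},\mu_{ij})$ and $(0,\epsilon_i,\gamma_{ij},\sigma)$ allow us to replace $\mu_{ij}$ in each summand first by $\gamma_{ij}$ and then by $\sigma$. The sum then telescopes. Every class on a complete fan is represented by a cocycle. Hence no nonzero multiple of $c$ is the restriction of a class on a toric completion of $X$.

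Over $\mathbf C$, the sets $U_\sigma$ and $U_{\mu_{ij}}$ have the homotopy type of a circle, and $U_{\gamma_{ij}}$ has that of a two-dimensional torus. By excision,
$$H^4(X,U_\sigma)=\bigoplus H^4(U_{\mu_{ij}},U_{\gamma_{ij}})=0,$$
and so $H^4(X;\mathbf Z)=0$.

Yet $c$ pulls back to a class of infinite order on any toric resolution $\tilde X$. The rational Chow groups of a smooth toric variety inject into its cohomology [19, Theorem 3], so this pullback is nonzero in $H^4(\tilde X;\mathbf Q)$. Totaro [19] showed that there is no natural map from operational Chow cohomology to rational cohomology extending the cycle map on smooth varieties. The present example shows that no such map exists even on toric varieties. ∎
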